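\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\cic}{C^{\infty}_c}
\newcommand{\sph}{{\rm S}^{n-1}}
\newcommand{\no}{\nabla_{\omega}}
\newcommand{\Do}{\Delta_{\omega}}

\begin{document}

\title[Short proofs of Rellich-Sobolev inequalities]{Short proofs of Sobolev improvements\\ of sharp Rellich inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rellich inequality; Sobolev inequality; best constant; Emden-Fowler transform}

\begin{abstract}
Barbatis and Tertikas added critical Sobolev terms to the two sharp Rellich inequalities for the bilaplacian. We give short proofs of their inequality with $|\nabla u|$ in dimension three and of their inequality with $|u|$ and best Sobolev constant in dimensions $n\geq5$, including the optimality statements. The latter follows by a change of variables on the cylinder which increases none of the terms of the energy. We also show that their unweighted inequality in dimension four is false, and we prove it with the optimal logarithmic weight.
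\end{abstract}

\maketitle

\section*{Introduction}

The energy $\int(\Delta u)^2dx$ of a function $u\in\cic(\R^n)$ controls singular integrals of both $u$ and $\nabla u$. Rellich \cite{Rel} showed that
\begin{equation}\label{r1}
\int_{\R^n}(\Delta u)^2dx\geq\frac{n^2(n-4)^2}{16}\int_{\R^n}\frac{u^2}{|x|^4}dx,\qquad n\geq5.
\end{equation}
The corresponding bound for the gradient is
\begin{equation}\label{r2}
\int_{\R^n}(\Delta u)^2dx\geq c_n\int_{\R^n}\frac{|\nabla u|^2}{|x|^2}dx,\qquad n\geq3,
\end{equation}
with $c_3=25/36$, $c_4=3$ and $c_n=n^2/4$ for $n\geq5$. It is due to Tertikas and Zographopoulos \cite{TZ} for $n\geq5$ and to Beckner \cite{Be} in the remaining dimensions; see also \cite{Ca,GM}. All these constants are sharp.

We denote by $S_{1,n}$ and $S_{2,n}$ the best constants in the Sobolev inequalities
\begin{align}
\int_{\R^n}|\nabla u|^2dx&\geq S_{1,n}\Big(\int_{\R^n}|u|^qdx\Big)^{2/q},
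&q&=\frac{2n}{n-2},\quad n\geq3,\label{s1}\\
\int_{\R^n}(\Delta u)^2dx&\geq S_{2,n}\Big(\int_{\R^n}|u|^pdx\Big)^{2/p},
&p&=\frac{2n}{n-4},\quad n\geq5,\label{s2}
\end{align}
valid for $u\in C^1_c(\R^n)$ and $u\in\cic(\R^n)$ respectively. The value of $S_{2,n}$ can be found in \cite{EFJ}, but will not be needed.

Let $X(r)=(1-\log r)^{-1}$, $0<r\leq1$. On bounded domains in dimensions $n\geq5$, both \eqref{r1} and \eqref{r2} admit Sobolev remainders weighted by powers of $X$ \cite{TZ}. Barbatis and Tertikas \cite{BT} went on to treat \eqref{r2} for $n=3,4$, and to obtain a version of \eqref{r1} with best Sobolev constant. Our purpose is to give simpler proofs of their two theorems, the first of which needs a correction.

\begin{theorem}\label{thm1}
Let $n\in\{3,4\}$, let $\Omega\subset\R^n$ be a bounded domain, and put $D=\sup_\Omega|x|$ and $X=X(|x|/D)$. With an absolute constant $C>0$, every $u\in\cic(\Omega)$ satisfies
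\begin{align*}
{\rm(i)}\quad&\int_\Omega(\Delta u)^2dx-\frac{25}{36}\int_\Omega\frac{|\nabla u|^2}{|x|^2}dx
\geq C\Big(\int_\Omega X^4|\nabla u|^6dx\Big)^{\frac13}&&\text{if }n=3,\\
{\rm(ii)}\quad&\int_\Omega(\Delta u)^2dx-3\int_\Omega\frac{|\nabla u|^2}{|x|^2}dx
\geq C\Big(\int_\Omega X^3|\nabla u|^4dx\Big)^{\frac12}&&\text{if }n=4.
\end{align*}
If $0\in\Omega$, each inequality fails for every $C>0$ as soon as the exponent of $X$ is lowered.
\end{theorem}

Part (i) and its optimality are \cite[Theorem 1(i)]{BT}, where the proof of optimality also takes $0\in\Omega$. In \cite[Theorem 1(ii)]{BT}, inequality (ii) is asserted without the factor $X^3$. \emph{That assertion is false whenever $0\in\Omega$}, by the last sentence of Theorem \ref{thm1}, and (ii) is its optimal replacement. We locate the error at the end of Section \ref{sec1}. (Numbered references to \cite{BT} are to the arXiv version.)

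Best Sobolev constants in the presence of a sharp Hardy term were found for the Laplacian in \cite{AFT,BT19}. The fourth order counterpart is \cite[Theorem 2]{BT}, which we prove exactly as stated there.

\begin{theorem}\label{thm2}
Let $n\geq5$, let $\Omega\subset\R^n$ be a bounded domain, and put $D=\sup_\Omega|x|$ and $X=X(|x|/D)$. Every $u\in\cic(\Omega)$ satisfies
\begin{multline*}
\int_\Omega(\Delta u)^2dx-\frac{n^2(n-4)^2}{16}\int_\Omega\frac{u^2}{|x|^4}\Big(1-X^{\frac{2(n-2)}{n-1}}\Big)dx\\
\geq S_{2,n}\Big(\int_\Omega X^{\frac{2(n-2)}{n-4}}|u|^{\frac{2n}{n-4}}dx\Big)^{\frac{n-4}{n}},
\end{multline*}
and $S_{2,n}$ cannot be replaced by a larger constant.
\end{theorem}

We work on the cylinder $\R\times\sph$, following the treatment of Rellich inequalities by Caldiroli and Musina \cite{CM} and by Berchio and Caldiroli \cite{BC}. The use of the one-dimensional Hardy inequality and of test functions stretched along the axis also appears in \cite{BC}. For Theorem \ref{thm1} we apply \eqref{s1}, in coordinates taken from \cite{AFT,BT19}, to the radial and angular derivatives of $u$. No splitting of $u$ into low and high modes is required.

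For Theorem \ref{thm2} our change of variables is, up to normalization, the composition of the two used in \cite[Lemmas 5 and 6]{BT}. There the transformed energy is expanded in full, and the resulting error terms are controlled by an auxiliary weighted Hardy inequality and several polynomial estimates. The new point is that the transformed derivatives are products of first order operators, which can be removed one at a time without decreasing the $L^2$ norm. The energies can then be compared term by term, and there are no error terms.

The only inequalities we quote are \eqref{s1}, \eqref{s2} and Hardy's inequality on the half-line. Sections \ref{sec1} and \ref{sec2} are devoted to Theorems \ref{thm1} and \ref{thm2} respectively. The second uses only Lemma \ref{lem1} from the first.

\section{Rellich-Sobolev inequality I}\label{sec1}

Both theorems are invariant under dilations, so from now on $D=1$ and $\Omega$ lies in the unit ball $B_1$. We write $x=r\omega$, $\omega\in\sph$, and use the variable
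\[
s=1-\log r,\qquad\text{so that}\qquad X=\frac1s,\qquad dx=r^n\,ds\,dS(\omega).
\]
The punctured ball becomes the part $s>1$ of the cylinder $\cC=\R\times\sph$. Integrals over $\cC$ are taken with respect to the product measure, $\|\cdot\|$ is the norm of $L^2(\cC)$, and $\no$, $\Do$ act on the sphere. We put
\[
m=\frac{n-4}{2},\qquad b=\frac{n(n-4)}{4}
\]
and
\begin{equation}\label{E}
E[v]=\|v_{ss}\|^2+(2b+4)\|v_s\|^2+2\|\no v_s\|^2+\|\Do v\|^2+2b\|\no v\|^2+b^2\|v\|^2.
\end{equation}
The following identities are standard \cite{BC,CM}. We include the proof because in low dimensions we must allow $u(0)\neq0$.

\begin{lemma}\label{lem1}
Let $n\geq3$, $u\in\cic(\R^n\setminus\{0\})$ and $v=r^mu$. Then
\[
\int_{\R^n}(\Delta u)^2dx=E[v],\qquad
\int_{\R^n}\frac{|\nabla u|^2}{|x|^2}dx=\|v_s\|^2+\|\no v\|^2+m^2\|v\|^2.
\]
For $n=3,4$ the same is true of every $u\in\cic(\R^n)$, with $v=r^m(u-u(0))$. For $n=4$ the terms containing $\|v\|$, whose coefficients vanish, are omitted.
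\end{lemma}

\begin{proof}
Since $r\partial_r=-\partial_s$, we have
\begin{align}
r^{n/2}\Delta u&=(v_{ss}+\Do v-bv)-2v_s,\label{lap}\\
r^{n-2}|\nabla u|^2&=(v_s+mv)^2+|\no v|^2.\label{grad}
\end{align}
Integration by parts shows that $v_s$ is orthogonal to $v$, $v_{ss}$ and $\Do v$, and that $\int_\cC v_{ss}(\Do v-bv)=\|\no v_s\|^2+b\|v_s\|^2$. Integrating \eqref{grad} and the square of \eqref{lap} over $\cC$ therefore gives the two identities.

For the last assertion we check that there are no boundary terms. As $s\to+\infty$, the function $v$ and its derivatives on $\cC$ are $O(r^{m+1})$, so they decay exponentially. For large $r$ we have $v=-u(0)r^m$. If $n=3$ this decays exponentially as $s\to-\infty$. If $n=4$ it is constant, and only derivatives of $v$ enter the computation because $b=m=0$.
\end{proof}

The next lemma is \eqref{s1} in other coordinates; compare \cite{AFT} and the proof of \cite[Theorem 5]{BT19}. Put $K_n=(n-2)^{-2(n-1)/n}S_{1,n}$.

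\begin{lemma}\label{lem2}
Let $n\geq3$ and let $f\in C^\infty(\cC)$ vanish for $s\leq1$. If $f$ and its first derivatives decay exponentially as $s\to+\infty$, then
\[
K_n\Big(\int_\cC s^{-\frac{2(n-1)}{n-2}}|f|^q\Big)^{2/q}\leq\|f_s\|^2+\|s^{-1}\no f\|^2.
\]
\end{lemma}

\begin{proof}
Define $F\in C^1_c(\R^n)$ by $F(\rho\omega)=f(\rho^{2-n},\omega)$ and $F(0)=0$. The substitution $s=\rho^{2-n}$ gives
\begin{align*}
\int_{\R^n}|\nabla F|^2dx&=(n-2)\|f_s\|^2+\frac{1}{n-2}\|s^{-1}\no f\|^2,\\
\int_{\R^n}|F|^qdx&=\frac1{n-2}\int_\cC s^{-\frac{2(n-1)}{n-2}}|f|^q .
\end{align*}
Now apply \eqref{s1} to $F$ and use $n-2\geq1$.
\end{proof}

We shall apply this to angular derivatives, which we express through the rotation fields $L_{ij}=x_i\partial_j-x_j\partial_i$, $i<j$. For smooth $g,h$ on $\sph$, Lagrange's identity gives $\sum L_{ij}g\,L_{ij}h=\no g\cdot\no h$. As the $L_{ij}$ commute with $\Do$, it follows that
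\begin{equation}\label{rot}
\sum_{i<j}\int_{\sph}|\no L_{ij}h|^2dS=-\int_{\sph}\no h\cdot\no\Do h\,dS=\int_{\sph}(\Do h)^2dS.
\end{equation}

\medskip
\noindent{\bf\em Proof of Theorem \ref{thm1}.}
Let $v=r^m(u-u(0))$ and let $\mI[u]$ be the left-hand side of (i) or (ii). By Lemma \ref{lem1},
\begin{equation}\label{I}
\mI[u]=\|v_{ss}\|^2+a\|v_s\|^2+2\|\no v_s\|^2+\int_\R Q(s)\,ds,
\end{equation}
where $a=2b+4-c_n$, $Q(s)=\int_{\sph}v\,P(-\Do)v\,dS$ and $P(\mu)=(\mu+b)^2-c_n(\mu+m^2)$. Explicitly,
\begin{align*}
n=3:&\qquad a=\tfrac{65}{36},&P(\mu)&=(\mu-2)\big(\mu-\tfrac7{36}\big),\\
n=4:&\qquad a=1,&P(\mu)&=\mu(\mu-3).
\end{align*}
At each eigenvalue $\mu=k(k+n-2)$, $k=0,1,\ldots$, of $-\Do$ we have $P(\mu)\geq0$ and $P(\mu)\geq\mu^2-3\mu$. Hence, for every $s$,
\[
Q(s)\geq0,\qquad\int_{\sph}(\Do v)^2dS\leq Q(s)+3\int_{\sph}|\no v|^2dS.
\]
Since $\no v$ vanishes for $s\leq1$, Hardy's inequality $\int_0^\infty s^{-2}|h|^2ds\leq4\int_0^\infty|h'|^2ds$, $h(0)=0$, gives $\|s^{-1}\no v\|\leq2\|\no v_s\|$. Using also $|m|\leq1/2$, we obtain
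\begin{equation}\label{ang}
\begin{split}
\|s^{-1}\no(v_s+mv)\|^2&\leq4\|\no v_s\|^2,\\
\|s^{-1}\Do v\|^2&\leq\int_\R Q\,ds+12\|\no v_s\|^2.
\end{split}
\end{equation}

The functions $v_s+mv=-r^{m+1}u_r$ and $L_{ij}v=r^mL_{ij}u$ satisfy the hypotheses of Lemma \ref{lem2}. By \eqref{grad} their squares add up to $r^{n-2}|\nabla u|^2$. We apply the lemma to each of them and sum. The triangle inequality in $L^{q/2}$, followed by \eqref{rot}, \eqref{ang} and \eqref{I}, gives
\begin{align*}
&K_n\Big(\int_\Omega X^{\frac{2(n-1)}{n-2}}|\nabla u|^qdx\Big)^{2/q}\\
&\qquad\leq\|v_{ss}+mv_s\|^2+\|\no v_s\|^2+\|s^{-1}\no(v_s+mv)\|^2+\|s^{-1}\Do v\|^2\\
&\qquad\leq\|v_{ss}\|^2+m^2\|v_s\|^2+17\|\no v_s\|^2+\int_\R Q\,ds\;\leq\;9\,\mI[u].
\end{align*}
This proves (i) and (ii), with $C=K_n/9$.

For the optimality, suppose that $0\in\Omega$. Fix a nonzero $\eta\in\cic(1,2)$ and take
\[
u_R=r^{-m}v_R,\qquad v_R(s,\omega)=\eta(s/R)\,\omega_1 .
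\]
Then $u_R\in\cic(\Omega\setminus\{0\})$ for large $R$. Since $-\Do\omega_1=(n-1)\omega_1$ and $P(n-1)=0$, we have $Q=0$, and \eqref{I} gives $\mI[u_R]=O(R^{-1})$. On the other hand, for any $\sigma\in\R$, \eqref{grad} gives
\[
\int_\Omega X^\sigma|\nabla u_R|^qdx\geq\int_\cC s^{-\sigma}|\no v_R|^q=A_\sigma R^{1-\sigma},
\]
with $A_\sigma>0$ independent of $R$. So the inequality with weight $X^\sigma$ forces $2(1-\sigma)/q\leq-1$. This means $\sigma\geq4$ if $n=3$ and $\sigma\geq3$ if $n=4$.
\hfill$\Box$

\medskip
\noindent{\bf Remark.} For $n=4$ we have $\mI[u_R]\to0$ while $\int|\nabla u_R|^4dx\to\infty$, which disproves \cite[Theorem 1(ii)]{BT}. The error is in the last step of the proof of \cite[Lemma 3]{BT}. That step uses a bound on $\int f^4r\,dr$, whereas the tangential derivatives of $f(r)\omega_1$ require a bound on $\int f^4r^{-1}dr$. The unweighted inequality does hold if $u$ has no component along the spherical harmonics of degree one. Indeed, $P(\mu)\geq\frac58\mu^2$ at all the other eigenvalues, so \eqref{I} gives $\mI[u]\geq\frac14E[v]=\frac14\sum_i\int|\nabla\partial_iu|^2dx$, and \eqref{s1} applies to each $\partial_iu$.

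\section{Rellich-Sobolev inequality II}\label{sec2}

For $c\in\R$ and $s>0$ let
\[
T_cf=s^c(s^{-c}f)_s=f_s-\frac cs\,f.
\]
Formula \eqref{T} below is the classical identity behind the factorization proof of Hardy's inequality; see for instance \cite{GL}. We use it to bound $T_cf$ from above.

\begin{lemma}\label{lem3}
Let $0\leq c\leq1$ and let $f$ be smooth, scalar or vector valued, with compact support in $(0,\infty)\times\sph$. Then
\[
{\rm(i)}\quad\|T_cf\|\leq\|f_s\|,\qquad\qquad{\rm(ii)}\quad\|(T_cf)_s\|\leq\|f_{ss}\|.
\]
\end{lemma}

\begin{proof}
Since $2\int_\cC s^{-1}f\cdot f_s=\|f/s\|^2$, for every real $c$ we have
\begin{equation}\label{T}
\|T_cf\|^2=\|f_s\|^2+c(c-1)\|f/s\|^2,
\end{equation}
which gives (i). Next let $g=T_1f$, so that $(f/s)_s=g/s$. Differentiating $T_cf=g+(1-c)f/s$ yields $(T_cf)_s=T_{c-1}g$. For $c=0$ this reads $f_{ss}=T_{-1}g$. Applying \eqref{T} to $g$ twice, we get
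\[
\|f_{ss}\|^2-\|(T_cf)_s\|^2=c(3-c)\|g/s\|^2\geq0.\qedhere
\]
\end{proof}

\medskip
\noindent{\bf\em Proof of Theorem \ref{thm2}.}
We may assume that $u\in\cic(B_1\setminus\{0\})$. Indeed, if $u$ is cut off in the ball of radius $\epsilon$, the integrands change only in that ball, where they are $O(|x|^{-4})$ uniformly in $\epsilon$, and $|x|^{-4}$ is locally integrable for $n\geq5$. Let $v=r^mu$, which has compact support in $\{s>1\}$, and set
\[
\kappa=\frac{n-2}{2(n-1)},\qquad c=\frac{3\kappa}{2}\in(0,1).
\]
By Lemma \ref{lem1} and the relation $mp=n$, the inequality to be proved is
\begin{equation}\label{goal}
E[v]-b^2\|v\|^2+b^2\|s^{-2\kappa}v\|^2\geq S_{2,n}\Big(\int_\cC s^{-\frac{2(n-2)}{n-4}}|v|^p\Big)^{2/p}.
\end{equation}

Define $w\in\cic(\cC)$ by
\[
w(t,\omega)=s^{-c}v(s,\omega),\qquad t=\frac{s^{1-\kappa}}{1-\kappa},
\]
and by $w=0$ for $t\leq0$. Integrals involving $w$, including $E[w]$, are taken in the variables $(t,\omega)$. We have $dt=s^{-\kappa}ds$ and $\partial_t=s^\kappa\partial_s$, whence
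\[
w_t=s^{-\kappa/2}\,T_cv,\qquad w_{tt}=s^{\kappa/2}\,T_{\kappa/2}T_cv .
\]
Lemma \ref{lem3} and the fact that $s>1$ on the support of $v$ now give
\begin{align*}
\|w_{tt}\|&=\|T_{\kappa/2}T_cv\|\leq\|(T_cv)_s\|\leq\|v_{ss}\|,\\
\|w_t\|&=\|s^{-\kappa}T_cv\|\leq\|v_s\|,\\
\|w\|&=\|s^{-2\kappa}v\|\leq\|v\|.
\end{align*}
The substitution commutes with $\no$ and $\Do$, so the last two lines also give
\[
\|\no w_t\|\leq\|\no v_s\|,\qquad\|\no w\|\leq\|\no v\|,\qquad\|\Do w\|\leq\|\Do v\|.
\]
All coefficients in \eqref{E} are positive for $n\geq5$. Comparing the first five terms by these inequalities, and using $\|w\|=\|s^{-2\kappa}v\|$ for the sixth, we find that the left-hand side of \eqref{goal} is at least $E[w]$.

Finally, apply Lemma \ref{lem1} and \eqref{s2} to the function $|y|^{-m}w(1-\log|y|,y/|y|)$, which belongs to $\cic(\R^n\setminus\{0\})$. This gives
\[
E[w]\geq S_{2,n}\Big(\int_\cC|w|^p\Big)^{2/p}=S_{2,n}\Big(\int_\cC s^{-\kappa-cp}|v|^p\Big)^{2/p}.
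\]
Since $\kappa+cp=\kappa\,\frac{4(n-1)}{n-4}=\frac{2(n-2)}{n-4}$, we have proved \eqref{goal}.

To see that the constant is optimal, suppose that the inequality holds with some $S>0$ in place of $S_{2,n}$. Take $x_0\in\Omega\setminus\{0\}$, $\varphi\in\cic(\R^n)$ and $u=\epsilon^{-m}\varphi((x-x_0)/\epsilon)$ with $\epsilon$ small. As $X\leq1$, the left-hand side is at most $\int(\Delta u)^2dx=\int(\Delta\varphi)^2dx$. Letting $\epsilon\to0$ we obtain
\[
\int_{\R^n}(\Delta\varphi)^2dx\geq S\,X(|x_0|)^{\frac{2(n-2)}{n}}\Big(\int_{\R^n}|\varphi|^pdx\Big)^{2/p}.
\]
Thus $S\,X(|x_0|)^{2(n-2)/n}\leq S_{2,n}$. Letting $|x_0|\to D=1$ gives $S\leq S_{2,n}$.
\hfill$\Box$

\end{document}
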